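\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\f}{\mathfrak}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\pr}[1]{\langle #1,\alpha^{\vee}\rangle}

\begin{document}

\title[Asymptotic support of Plancherel measures]{A short proof of the Harris--Oshima theorem on the asymptotic support of Plancherel measures}
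\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E46}
\keywords{Plancherel Measure, Homogeneous Space, Moment Map, Coadjoint Orbit, Approximate Eigenvector, Discrete Series}

\begin{abstract}
Let $X_0$ be a locally algebraic homogeneous space of a real reductive group, with an invariant density. Harris and Oshima proved that the semisimple coadjoint orbits whose quantizations occur in $L^2(X_0)$ asymptotically fill out the generic part of the moment map image. We give a short proof of this theorem in its full generality. In place of wave front sets and character formulas, we use one number, which measures how close a representation comes to having a joint eigenvector for the Lie algebra. In place of $\mathcal{D}$-modules, we tensor with one finite-dimensional representation. We also recover their description of the generic representations in $L^2(X_0)$ and their sufficient condition for the existence of discrete series.
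\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\sigma$ be an antiholomorphic involution of a connected complex reductive group $G$, and let $G_\R$ be an open subgroup of $G^\sigma$. Fix a $\sigma$-stable algebraic subgroup $H\subset G$ and a closed subgroup $H_0\subset G_\R$ with Lie algebra $\f h_\R=\f h^\sigma$. The group $H_0$ may have infinitely many components. Put $X=G/H$ and $X_0=G_\R/H_0$, and suppose that $X_0$ carries a nonzero invariant density. There is a decomposition
\[
L^2(X_0)\simeq\int^\oplus_{\widehat G_\R}\pi^{\oplus n(\pi)}\,dm,
\]
and $\supp L^2(X_0)$ denotes the support of $m$ in the Fell topology.

The moment maps of $T^*X$ and $T^*X_0$ have images $\mu(T^*X)=G\cdot\f h^\perp$ and $\mu(T^*X_0)=G_\R\cdot\f h_\R^\perp$. The orbit method predicts that $\supp L^2(X_0)$ is governed by
\[
\mathcal M:=\overline{\I\mu(T^*X_0)}\subset\I\f g_\R^*.
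\]
The following results bear on this prediction.
\begin{itemize}
\item For nilpotent groups, the analogous statement is part of Kirillov's theory \cite{Kir62}.
\item Harris, He and \'Olafsson \cite{HHO16}, Harris \cite{Har18}, and Harris and Weich \cite{HW17} obtained an asymptotic version for regular semisimple orbits. Their tool was the wave front set of a representation, which goes back to \cite{KV79} and \cite{How81}.
\item Harris and Oshima \cite{HO24} obtained an asymptotic version for every $X_0$ as above.
\end{itemize}
Our purpose is to give a simpler proof of the last result. The four theorems below are all due to Harris and Oshima, and we quote \cite{HO24} with the numbering of its arXiv version.

We first fix notation. Write $G(\xi)$, $G_\R(\xi)$, $\f g(\xi)$, $\f g_\R(\xi)$ for coadjoint stabilizers, and write $\f l\sim\f l'$ for $G$-conjugacy of subalgebras. Let $\f l$ be a Levi subalgebra of $\f g$, with center $Z(\f l)$, roots $\Delta(\f l)$ for a Cartan subalgebra $\f j\subset\f l$, and half sum of positive roots $\rho_{\f l}$. Set $Z(\f l)^*_\reg=\{\lambda\in Z(\f l)^*\mid\f g(\lambda)=\f l\}$. Such a $\lambda$ is in the \emph{good range} if $\pr{\lambda+\rho_{\f l}}>0$ for all roots $\alpha$ of $\f g$ with $\pr\lambda\in\R_{>0}$. If $\f l$ is the complexification of $\f l_\R\subset\f g_\R$, these conditions define subsets
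\[
\I Z(\f l_\R)^*_\gr\subset\I Z(\f l_\R)^*_\reg\subset\I Z(\f l_\R)^*.
\]
Let $\lambda$ belong to the first set, and let $\Gamma_\lambda$ be a genuine unitary character, with differential $\lambda$, of the Duflo double cover of $G_\R(\lambda)$. These data determine an irreducible unitary representation $\pi(\f l_\R,\Gamma_\lambda)$, described in Section~\ref{sec:quant}. It depends only on the $G_\R$-conjugacy class of $(\lambda,\Gamma_\lambda)$, and is also written $\pi(\mathcal O,\Gamma)$ with $\mathcal O=G_\R\cdot\lambda$.

By work of Knop \cite{Kno94}, there are a Levi subalgebra $\f l_X$ and a subspace $\f a_X^*\subset Z(\f l_X)^*$ with centralizer $\f l_X$, unique up to conjugacy, such that
\begin{equation}\label{eq:knop}
\overline{\mu(T^*X)}=\overline{G\cdot\f a_X^*}.
\end{equation}
Finally, the \emph{asymptotic cone} $\AC(S)$ of a subset $S$ of a real vector space consists of $0$ and all limits of sequences $\lambda_j/t_j$ with $\lambda_j\in S$ and $t_j\to+\infty$.

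\begin{theorem}[{\cite[Theorem 1.3]{HO24}}]\label{thm:main}
Let $\f l_\R\subset\f g_\R$ be a subalgebra with complexification $\f l\sim\f l_X$, and put
\[
S=\{\lambda\in\I Z(\f l_\R)^*_\gr\mid\pi(\f l_\R,\Gamma_\lambda)\in\supp L^2(X_0)\text{ for some }\Gamma_\lambda\}.
\]
Then the three sets $\AC(S\cap G\cdot\f a_X^*)$, $\AC(S)$ and $\mathcal M$ have the same intersection with $\I Z(\f l_\R)^*_\reg$. This intersection is either empty or of real dimension $\dim_\C\f a_X^*$, and it is nonempty for at least one $\f l_\R$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{HO24}}]\label{thm:main2}
Put $\Omega=(G\cdot Z(\f l_X)^*_\reg)\cap\I\f g_\R^*$. Let $\widetilde S$ be the union of the orbits $\mathcal O\subset\Omega$ in the good range for which some $\pi(\mathcal O,\Gamma)$ lies in $\supp L^2(X_0)$. Then
\[
\AC(\widetilde S\cap G\cdot\f a_X^*)\cap\Omega=\AC(\widetilde S)\cap\Omega=\mathcal M\cap\Omega.
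\]
\end{theorem}

Along the way we reprove that these representations exhaust the support away from certain walls.

\begin{theorem}[{\cite[Theorem 1.5]{HO24}}]\label{thm:generic}
There is a constant $d>0$, depending only on $G$, such that the following hold for all $\pi\in\supp L^2(X_0)$.
\begin{enumerate}[{\rm (i)}]
\item The infinitesimal character of $\pi$ has a representative $\Lambda\in\f a_X^*+\rho_{\f l_X}$.
\item If at most $\#\Delta(\f l_X)$ roots $\alpha$ satisfy $|\pr\Lambda|<d$, then $\pi\simeq\pi(\f l_\R,\Gamma_\lambda)$, where $\f l\sim\f l_X$ and $\lambda\in\I Z(\f l_\R)^*_\gr\cap G\cdot\f a_X^*$.
\end{enumerate}
\end{theorem}

The application to discrete series also follows quickly. A functional is \emph{elliptic} if some Cartan involution fixes it.

\begin{theorem}[{\cite[Theorem 1.7]{HO24}}]\label{thm:ds}
Suppose that $\f h\ne\f g$ and that some nonempty open subset of $\mu(T^*X_0)$ consists of elliptic elements. Then $L^2(X_0)$ has infinitely many inequivalent irreducible subrepresentations.
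\end{theorem}

As in \cite{HO24}, there is an algebraic part (\S\ref{sec:ann}, \S\ref{sec:reduction}) and an analytic part (\S\ref{sec:loc1}, \S\ref{sec:loc2}). The main change is in the latter. Harris and Oshima compute wave front sets of direct integrals. For this they need the contour integral character formula of \cite{HO20}, which rests on \cite{SV98}, uniform estimates on the contours, and results of \cite{HHO16, Har18, HW17}. We use instead the number
\begin{equation}\label{eq:delta}
\delta(\pi,\xi)=\inf_v\Bigl(\sum_i\|\pi(Y_i)v-\xi(Y_i)v\|^2\Bigr)^{1/2},\qquad\xi\in\I\f g_\R^*,
\end{equation}
where $\{Y_i\}$ is an orthonormal basis of the real Lie algebra and $v$ runs over smooth unit vectors. For a direct integral, $\delta$ is exactly the infimum of its values on the support, so no question of uniformity arises. A pointwise inequality and an oscillating test function show that $\delta(L^2(X_0),t\xi)=o(t)$ precisely when $\xi\in\mathcal M$. The same two observations, together with Casimir eigenvalues and $K$-types, handle $\pi(\mathcal O,\Gamma)$. The wave front set formula \cite[Theorem 5.1]{HO24} is neither used nor reproved.

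The algebraic part proves Theorem~\ref{thm:generic}. The standard classification shows that a generic $\pi$ is induced from a module $V$ of a real form of $\f l_X$. If $V$ were not a character, then tensoring $\pi$ with a suitable finite-dimensional representation would produce a singular infinitesimal character. Comparison with the regular functions on $X$ rules this out. This argument replaces the study of annihilators of generalized Verma modules and of $\mathcal D$-modules on partial flag varieties in \cite[\S3, \S4]{HO24}.

Several ideas are borrowed. Vectors that nearly attain \eqref{eq:delta} are a crude form of the microlocalized vectors, or coherent states, of Nelson and Venkatesh \cite{NV21}, although we do not need their operator calculus. Lemma~\ref{lem:induction} is an elementary counterpart of the theorems on induced representations in \cite{HHO16, HW17}. The comparison of $L^2(X_0)$ with $\C[X]$ comes from \cite[\S3]{HO24}, and Lemma~\ref{lem:regular} repeats, with proofs, the opening steps of that section. Detecting finite-dimensionality by translation to a wall is the idea of the $\tau$-invariant \cite[Chapter 7]{Vog81}. The first half of \S\ref{sec:reduction} is an easy relative of the reduction theorems in \cite{SRV98, Sal99}. Apart from general background, the results we quote are Facts~\ref{fact:induction}, \ref{fact:classification}, \ref{fact:duflo} and \ref{fact:knop}.

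\section{Induction functors and quantized orbits}\label{sec:quant}

This section collects standard material. Fix a Cartan involution $\theta$, with maximal compact subgroup $K_\R$ and Cartan decomposition $\f g_\R=\f k_\R\oplus\f s_\R$. Fix a $G$-invariant and $\theta$-invariant symmetric form $B$ on $\f g$ that is negative definite on $\f k_\R$ and positive definite on $\f s_\R$. We identify $\f g^*$ with $\f g$ by $B$, and take norms with respect to $-B(\cdot,\theta\cdot)$. For $\xi\in\I\f g_\R^*$, write $\xi=\xi_c+\xi_n$ with $\xi_c\in\I\f k_\R^*$ and $\xi_n\in\I\f s_\R^*$. Then $B(\xi,\xi)=|\xi_c|^2-|\xi_n|^2$. The Levi subalgebras $\f l_\R\subset\f g_\R$ form finitely many $G_\R$-conjugacy classes, each with a $\theta$-stable member. In algebraic statements, representations are identified with their Harish-Chandra modules.

For $\nu\in\I\f s_\R^*$, put $M_\R=G_\R(\nu)$ and $K_M=M_\R\cap K_\R$. Choose a real parabolic subgroup $P_\R=M_\R N_\R$, and let $\Ind$ denote normalized induction from $P_\R$ to $G_\R$. An element $\kappa\in\I(\f m_\R\cap\f k_\R)^*$ defines a $\theta$-stable parabolic subalgebra $\f q=\f q(\kappa)=\f l\oplus\f u$ of $\f m$. Here $\f l=\f m(\kappa)$, and the roots of $\f u$ are those with $\pr\kappa>0$. Put $L_\R=M_\R(\kappa)$ and $s=\dim(\f u\cap\f k)$.

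Let $\mathcal R^p_{\f q}$ be the cohomological induction functors from $(\f l,L_\R\cap K_\R)$-modules to $(\f m,K_M)$-modules \cite[Chapter V]{KV95}. We say that an irreducible $(\f l,L_\R\cap K_\R)$-module $V$ has \emph{parameter} $\Lambda$ if its infinitesimal character is $\Lambda-\rho(\f u)$. We call $V$ \emph{good} if $\op{Re}\pr\Lambda>0$ for all $\alpha\in\Delta(\f u)$.

\begin{fact}\label{fact:induction}
Let $V$ be irreducible with parameter $\Lambda$.
\begin{enumerate}[{\rm (a)}]
\item The modules $\mathcal R^p_{\f q}(V)$ and $\Ind\mathcal R^p_{\f q}(V)$ have finite length and infinitesimal character $\Lambda$. If $V$ is good, then $\mathcal R^p_{\f q}(V)$ is zero for $p\neq s$, and is nonzero and irreducible for $p=s$.
\item Let $\f q'\supset\f q$ be a larger $\theta$-stable parabolic subalgebra of $\f m$. Each composition factor of $\mathcal R^p_{\f q}(V)$ occurs in some $\mathcal R^{p'}_{\f q'}(V')$ with $V'$ irreducible of parameter $\Lambda$.
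\item Let $F$ be a finite-dimensional representation of $G$. Then $V\otimes F$ has finitely many composition factors $V_i$, each with a parameter $\Lambda+\beta$, where $\beta$ is a weight of $F$. If $V$ and all $V_i$ are good, then $(\Ind\mathcal R^s_{\f q}(V))\otimes F$ and $\bigoplus_i\Ind\mathcal R^s_{\f q}(V_i)$ have the same composition factors.
\item Let $V$ be a character whose differential $\zeta$ satisfies $\pr\zeta\ge0$ for $\alpha\in\Delta(\f u)$. Take a Cartan subalgebra $\f t_\R$ of $\f l_\R\cap\f k_\R$, and positive roots for $\f m\cap\f k$ containing those of $\f u\cap\f k$. Then $\mathcal R^s_{\f q}(V)$ contains the $(K_M)_e$-type of highest weight $\gamma=\zeta|_{\f t}+2\rho(\f u\cap\f s)$. Each of its $(K_M)_e$-types is $K_M$-conjugate to one whose highest weight is $\gamma$ plus a sum of weights of $\f u\cap\f s$.
\end{enumerate}
\end{fact}

For (a), see \cite[Chapters V and VIII]{KV95} or \cite[Theorem 1.2]{Vog84}. Part (b) is induction in stages \cite[Proposition 6.3.6]{Vog81}. Part (c) combines Kostant's theorem \cite[Theorem 7.133]{KV95} with the tensor identities for the two kinds of induction; see \cite[\S7.2]{Vog81}. For (d), see \cite[Theorems 5.35 and 5.80, Corollary 5.72]{KV95}. These results hold for finite central extensions of $G_\R$ as well. So in (c) we may let $F$ be a representation of a finite cover of $G$, and pull all modules back.

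We can now describe $\pi(\f l_\R,\Gamma_\lambda)$; see \cite{Vog00} and \cite[\S2]{HO20}. Let $\f l_\R$ be $\theta$-stable and let $\lambda\in\I Z(\f l_\R)^*_\gr$. Take $\nu=\lambda_n$ and $\f q=\f q(\lambda_c)$, so that $L_\R=G_\R(\lambda)$. Twisting by a fixed genuine character matches the possible $\Gamma_\lambda$ bijectively with the unitary characters $V$ of $L_\R$ with differential $\lambda-\rho(\f u)$. By definition,
\begin{equation}\label{eq:quant}
\pi(\f l_\R,\Gamma_\lambda)=\Ind\mathcal R^s_{\f q}(V).
\end{equation}
Here $V$ is good with parameter $\lambda+\rho_{\f l}$, and $\mathcal R^s_{\f q}(V)$ is unitary.

We need only the following coarse information on the unitary dual.

\begin{fact}\label{fact:classification}
Let $\pi\in\widehat G_\R$. There are a $\theta$-stable Cartan subalgebra $\f j_\R$ and a weight
\[
\Lambda=\kappa+\nu+\nu_0,\qquad\kappa\in\I(\f j_\R\cap\f k_\R)^*,\quad\nu\in\I(\f j_\R\cap\f s_\R)^*,\quad\nu_0\in(\f j_\R\cap\f s_\R)^*,
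\]
with the following properties, where $M_\R=G_\R(\nu)$.
\begin{enumerate}[{\rm (a)}]
\item $\pi\simeq\Ind\tau$ for an irreducible unitary representation $\tau$ of $M_\R$ with infinitesimal character $\Lambda$.
\item $\tau$ is a composition factor of $\mathcal R^s_{\f q(\kappa)}(V_0)$ for an irreducible $V_0$ with parameter $\Lambda$.
\item The numbers $|\pr{\nu_0}|$ are bounded by a constant depending only on $G$.
\end{enumerate}
\end{fact}

Part (a) is the reduction to real infinitesimal character \cite[Theorem 16.10]{Kna86}; see also \cite{Vog00}. Part (b) is Vogan's form of the Langlands classification, applied to $\tau$ \cite[Theorem 6.5.12]{Vog81}; compare \cite[Theorem 2.9]{SRV98}. The weight $\nu_0$ is the real part of the continuous Langlands parameter \cite[\S6.6]{Vog81}, and (c) reflects the boundedness of matrix coefficients \cite[Chapter XVI, \S5]{Kna86}.

\begin{fact}[Duflo \cite{Duf77}]\label{fact:duflo}
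Fix a Borel subalgebra of $\f l$. Every primitive ideal of $\mathcal U(\f l)$, in particular the annihilator of an irreducible $(\f l,L_\R\cap K_\R)$-module, is the annihilator of a simple highest weight module.
\end{fact}

Finally, we record how inequalities pass between a representation and its support. For $D=D^*\in\mathcal U(\f g)$, we write $\pi(D)\ge0$ if $\langle\pi(D)v,v\rangle\ge0$ for all smooth vectors $v$.

\begin{lemma}\label{lem:positive}
Let $\Pi=\int^\oplus\pi^{\oplus n(\pi)}dm$ be a unitary representation of $G_\R$. The following are equivalent: $\Pi(D)\ge0$; $\pi(D)\ge0$ for almost all $\pi$; $\pi(D)\ge0$ for all $\pi\in\supp m$. The same holds for compact Lie groups.
\end{lemma}

\begin{proof}
For a test function $\varphi$ on the group, let $a_\varphi$ be the negative part of the self-adjoint element $\varphi^**D\varphi$ of the group $C^*$-algebra. A smooth vector $v$ is a limit of vectors $\pi(\varphi)v$ in the smooth topology. Hence, for any unitary $\pi$, we have $\pi(D)\ge0$ if and only if $\pi(a_\varphi)=0$ for all $\varphi$. For fixed $a$, the set of irreducible $\pi$ with $\pi(a)=0$ is closed. Thus it has full measure exactly when it contains $\supp m$, and this happens exactly when $\Pi(a)=0$.
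\end{proof}

\section{Annihilators and infinitesimal characters}\label{sec:ann}

In this section we restrict the infinitesimal characters that occur in $\pi\otimes F$, for $\pi\in\supp L^2(X_0)$ and $F$ finite-dimensional. Since $\mu(T^*X)$ depends only on $\f h$, we may assume that $H$ is connected.

The invariant density forces $\f h$ to act with trace zero on $\f g/\f h$, and hence on $\f h$. So $H$ fixes a nonzero vector of $\bigwedge^{\dim\f h}\f h\subset\bigwedge^{\dim\f h}\f g$. The stabilizer $H'$ of this vector normalizes $H$, and $G/H'$ is quasi-affine because it is an orbit in a vector space. The map $X\to G/H'$ is a principal bundle for the affine group $H'/H$, so it is an affine morphism. Therefore $X$ is quasi-affine, and Knop's local structure theorem applies in the following form.

\begin{fact}[{\cite[Theorem 2.3, Proposition 2.4, Lemma 3.1, Corollary 3.3]{Kno94}}]\label{fact:knop}
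There are a parabolic subgroup $L_XN_X\subset G$ and an $L_X$-stable subvariety $X'\subset X$ such that $N_X\times X'\to X$ is an open immersion. The kernel $L_X^0$ of the action of $L_X$ on $X'$ contains $[L_X,L_X]$. The space $\f a_X^*=(\f l_X/\f l_X^0)^*$ has centralizer $\f l_X$ and satisfies \eqref{eq:knop}.
\end{fact}

Choose a Cartan subalgebra $\f j\subset\f l_X$ and a positive system containing $\Delta(\f n_X)$. Let $W$ be the Weyl group.

\begin{lemma}\label{lem:regular}
The highest weights of $\C[X]$ lie in $\f a_X^*$, and so does $\rho(\f n_X)$. Moreover, $\Ann_{\mathcal U(\f g)}\C[X]$ annihilates every $\pi\in\supp L^2(X_0)$.
\end{lemma}

\begin{proof}
A highest weight vector in $\C[X]$ is $N_X$-invariant, so its restriction to $X'$ is nonzero. Its weight therefore vanishes on $\f j\cap\f l_X^0$. For $x\in X'$, the algebra $\f l_X^0\subset\f g_x$ acts on $\f g/\f g_x=\f n_X\oplus T_xX'$ with trace $2\rho(\f n_X)$. This trace is zero because $\f g_x$ is conjugate to $\f h$.

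Let $u\in\mathcal U(\f g)$ annihilate $\C[X]$. As $X$ is quasi-affine, $u$ is the zero differential operator, which means that $u\in\f g_x\,\mathcal U(\f g)$ for all $x\in X$. Taking $x=gH$ with $g\in G_\R$, we see that $u$ annihilates $C^\infty(X_0)$. Now apply Lemma~\ref{lem:positive} to $D=-u^*u$.
\end{proof}

For modules $V_1$, $V_2$, $F$ over a Lie algebra, with $\dim F<\infty$, we have
\begin{equation}\label{eq:tensor}
\Ann V_1\subset\Ann V_2\ \Longrightarrow\ \Ann(V_1\otimes F)\subset\Ann(V_2\otimes F).
\end{equation}
Indeed, the coproduct and a basis of $F$ turn $u$ into a matrix over the enveloping algebra, and $u$ annihilates $V_i\otimes F$ exactly when all entries annihilate $V_i$.

\begin{proposition}\label{prop:tensor}
Let $\pi\in\supp L^2(X_0)$, and let $F$ be a finite-dimensional irreducible representation of a finite cover of $G$. The infinitesimal character of any composition factor of $\pi\otimes F$ has a representative in $\f a_X^*+\rho_{\f l_X}+\beta$, where $\beta$ is a weight of $F$ that is dominant for $\f l_X$.
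\end{proposition}

\begin{proof}
Let $A\subset\f j^*$ be the union of the $W$-translates of these affine subspaces. If $F_\chi\subset\C[X]$ is irreducible with highest weight $\chi$, then $F_\chi\otimes F$ is a direct sum of modules $F_{\chi+\beta}$ with $\beta$ a weight of $F$. Since $\chi\in\f a_X^*$ is orthogonal to $\Delta(\f l_X)$, such a $\beta$ is dominant for $\f l_X$. By Lemma~\ref{lem:regular}, the infinitesimal character $\chi+\rho(\f n_X)+\rho_{\f l_X}+\beta$ lies in $A$.

Identify the center of $\mathcal U(\f g)$ with $\C[\f j^*]^W$. A central element vanishing on $A$ annihilates $\C[X]\otimes F$. It then annihilates $\pi\otimes F$, by Lemma~\ref{lem:regular} and \eqref{eq:tensor}. As $A$ is Zariski closed and $W$-stable, it is the common zero set of these elements.
\end{proof}

The case $F=\C$ is Theorem~\ref{thm:generic} (i).

\section{Reduction to quantized orbits}\label{sec:reduction}

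In this section we prove Theorem~\ref{thm:generic} (ii). We write $O(1)$ for a number bounded in terms of $G$ alone, or for a weight whose values on coroots are so bounded. The constant $d$ is taken large compared with the finitely many bounds that appear.

Apply Fact~\ref{fact:classification} to $\pi$, obtaining $\f j$, $\Lambda=\kappa+\nu+\nu_0$, $M_\R$ and $\tau$. By Theorem~\ref{thm:generic} (i), we can write
\[
\Lambda=\lambda+\rho_{\f l},\qquad\f j\subset\f l\sim\f l_X,\qquad\lambda\in Z(\f l)^*\cap G\cdot\f a_X^*,
\]
for some positive system $\Delta^+(\f l)$. The hypothesis of (ii) then says that
\begin{equation}\label{eq:gap}
\pr\Lambda=\pr{\rho_{\f l}}=O(1)\ \text{ for }\alpha\in\Delta(\f l),\qquad|\pr\Lambda|\ge d\ \text{ for }\alpha\notin\Delta(\f l).
\end{equation}
In particular, $\f g(\lambda)=\f l$ and $\lambda$ is in the good range.

\begin{lemma}\label{lem:real}
The subalgebra $\f l$ is stable under $\theta$ and $\sigma$. We have $\lambda\in\I Z(\f l_\R)^*$, $\lambda_n=\nu$ and $\f q(\kappa)\subset\f q(\lambda_c)$.
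\end{lemma}

\begin{proof}
On coroots, $\kappa$ and $\nu_0$ are real and $\nu$ is purely imaginary. So $\Delta(\f m)$ is the set of roots with $\pr\Lambda\in\R$, and it contains $\Delta(\f l)$. On coroots of $\f m$, the four weights $\lambda$, $\Lambda$, $\Lambda-2\nu_0$ and $\kappa$ are real and differ by $O(1)$. Let $\f l\oplus\f u$ be the parabolic subalgebra of $\f m$ defined by $\pr\lambda\ge0$. By \eqref{eq:gap}, each of the four weights $\phi$ satisfies
\[
\Delta(\f l)=\{\alpha\in\Delta(\f m):|\pr\phi|\le d/2\},\qquad\Delta(\f u)=\{\alpha\in\Delta(\f m):\pr\phi>d/2\}.
\]
Taking $\phi=\kappa$ shows that $\f q(\kappa)\subset\f l\oplus\f u$ and that $\f l$ is $\theta$-stable. It is also $\sigma$-stable, since $\sigma$ acts on roots as $-\theta$.

The unitary representation $\tau$ is its own Hermitian dual. Hence $w\Lambda=\Lambda-2\nu_0$ for some $w$ in the Weyl group of $\f m$. Taking $\phi=\Lambda$ and $\phi=w\Lambda$ shows that $w$ preserves $\Delta(\f u)$, so $w$ lies in the Weyl group of $\f l$. Therefore $2\nu_0=\Lambda-w\Lambda$ vanishes on $Z(\f l)$, and
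\[
\lambda=\Lambda|_{Z(\f l)}=\kappa|_{Z(\f l)}+\nu.
\]
This gives $\lambda\in\I Z(\f l_\R)^*$, $\lambda_n=\nu$ and $\f q(\lambda_c)=\f l\oplus\f u$.
\end{proof}

Put $\f q=\f q(\lambda_c)$. By Facts~\ref{fact:classification} (b) and \ref{fact:induction} (b), $\tau$ occurs in some $\mathcal R^p_{\f q}(V)$ with $V$ irreducible of parameter $\Lambda$. This $V$ is good, so Fact~\ref{fact:induction} (a) gives
\[
\pi\simeq\Ind\mathcal R^s_{\f q}(V).
\]
In view of \eqref{eq:quant}, the next lemma completes the proof of Theorem~\ref{thm:generic}.

\begin{lemma}\label{lem:character}
$V$ is a unitary character of $L_\R$ with differential $\lambda-\rho(\f u)$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:duflo}, $V$ has the same annihilator as the simple $\f l$-module $V'$ of highest weight $\lambda-\rho(\f u)+w\rho_{\f l}-\rho_{\f l}$, for some $w$ in the Weyl group of $\f l$. We claim that $w=1$.

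If not, there is a simple root $\alpha_0$ of $\Delta^+(\f l)$ for which $k=-\langle w\rho_{\f l},\alpha_0^\vee\rangle$ is a positive integer. Let $\rho$ be the half sum of the positive system $\Delta^+(\f l)\cup\Delta(\f u)\cup\Delta(\f n)$ of $\f g$, in which $\alpha_0$ is still simple. Let $F$ be the irreducible representation of highest weight $k\rho$ of a finite cover of $G$. All weights of $F$ are $O(1)$. The tensor product of the highest weight vectors of $V'$ and $F$ generates an $\f l$-module with infinitesimal character $\Lambda'-\rho(\f u)$, where
\[
\Lambda'=\lambda+w\rho_{\f l}+k\rho=\Lambda+O(1),\qquad\langle\Lambda',\alpha_0^\vee\rangle=0.
\]
By \eqref{eq:tensor}, $V\otimes F$ and $V'\otimes F$ have the same annihilator. So some composition factor of $V\otimes F$ has parameter $\Lambda'$. All the composition factors have parameters $\Lambda+O(1)$, and hence are good. By Fact~\ref{fact:induction} (a) and (c), $\Lambda'$ is the infinitesimal character of a composition factor of $\pi\otimes F$.

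By Proposition~\ref{prop:tensor}, $\Lambda'$ is conjugate to an element of $\f a_X^*+\rho_{\f l_X}+\beta$ with $\beta=O(1)$ dominant for $\f l_X$. Hence there are $\#\Delta(\f l)$ roots $\alpha$ for which $\pr{\Lambda'}$ is \emph{nonzero} and $O(1)$. The root $\alpha_0$ is not among them. Thus more than $\#\Delta(\f l)$ roots satisfy $\pr\Lambda=O(1)$, contrary to \eqref{eq:gap}. This proves the claim.

It follows that $V'$ is one-dimensional, so $\f l$ acts on $V$ by the scalars $\lambda-\rho(\f u)$. A maximally split $\theta$-stable Cartan subgroup of $L_\R$ meets every component of $L_\R$, and it is abelian because it lies in a torus of $G$. So $L_\R\cap K_\R$ acts on $V$ by commuting operators, and $\dim V=1$. The corresponding character of $L_\R$ is unitary, since its differential is purely imaginary and $L_\R$ has finitely many components.
\end{proof}

\section{Approximate eigenvectors, part 1}\label{sec:loc1}

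In this section we describe $\mathcal M$ in terms of $\delta$. For a unitary representation $\pi$ of a closed subgroup $R\subset G_\R$ and for $\xi\in\I\f g_\R^*$, define $\delta(\pi,\xi)$ by \eqref{eq:delta}, using an orthonormal basis of the real Lie algebra $\f r$ of $R$. The choice of basis does not matter. Given $t_j\to+\infty$, we say that a sequence $(\pi_j)$ of unitary representations of $R$ is \emph{localized at $\xi$} if
\[
\delta(\pi_j,t_j\xi)=o(t_j).
\]
This property depends only on $\xi|_{\f r}$ and survives restriction to closed subgroups. The function $\delta(\pi,\cdot)$ is $1$-Lipschitz. For $g\in R$, replacing $v$ by $\pi(g)v$ gives $\delta(\pi,g\cdot\xi)\le\|\op{Ad}(g^{-1})\|\,\delta(\pi,\xi)$. So the points at which a given sequence is localized form a closed $R$-stable set.

Apply Lemma~\ref{lem:positive} to $D=\sum_i(Y_i-\xi(Y_i))^*(Y_i-\xi(Y_i))-c$ for all $c\in\R$. In the setting of that lemma, we obtain
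\begin{equation}\label{eq:inf}
\delta(\Pi,\xi)=\inf_{\pi\in\supp m}\delta(\pi,\xi)=\operatorname*{ess\,inf}_\pi\delta(\pi,\xi).
\end{equation}

Next we consider unitary induction. If $\tau$ is a representation of $R$, then ${}^g\tau$ denotes the corresponding representation of $gRg^{-1}$.

\begin{lemma}\label{lem:induction}
Let $\tau$ and $\tau_j$ be unitary representations of $R$.
\begin{enumerate}[{\rm (i)}]
\item $\delta(\Ind_R^{G_\R}\tau,\xi)\ge\inf_{g\in G_\R}\delta({}^g\tau,\xi)$.
\item If $(\tau_j)$ is localized at $\xi$, then so is $(\Ind_R^{G_\R}\tau_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group acts by left translation on functions with $f(gr)=\chi(r)^{-1}\tau(r)^{-1}f(g)$. Here $\chi$ is the positive character of $R$ that makes $\|f(g)\|^2$ a density on $G_\R/R$.

(i) A smooth vector $f$ is a smooth function, and its values are smooth vectors of $\tau$. For $Y\in\op{Ad}(g)\f r$ we have
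\[
\bigl((Y-\xi(Y))f\bigr)(g)=\bigl({}^g\tau(Y)-\xi(Y)\bigr)f(g)+d\chi(\op{Ad}(g^{-1})Y)f(g).
\]
The first operator on the right is skew-symmetric and the second is a real scalar. So dropping the second term does not increase the norm. Using an orthonormal basis of $\f g_\R$ that extends one of $\op{Ad}(g)\f r$, we get
\[
\sum_i\bigl\|\bigl((Y_i-\xi(Y_i))f\bigr)(g)\bigr\|^2\ge\delta({}^g\tau,\xi)^2\|f(g)\|^2.
\]
The left side does not depend on the basis. Integrate over $G_\R/R$.

(ii) Choose smooth unit vectors $v_j$ with $\tau_j(Y)v_j=t_j\xi(Y)v_j+o(t_j)$ for $Y\in\f r$. Let $\f c$ be a complement of $\f r$ in $\f g_\R$, and let $0\neq\varphi\in C_c^\infty(\f c)$ be supported in a ball of small radius $\epsilon$ about $0$. Define a smooth vector $f_j$ by
\[
f_j(\exp(x)r)=\varphi(x)e^{-t_j\xi(x)}\chi(r)^{-1}\tau_j(r)^{-1}v_j\qquad(x\in\f c,\ |x|\le\epsilon,\ r\in R),
\]
and by zero elsewhere. Its norm is independent of $j$. For $Y\in\f g_\R$ and small $u\in\R$, write
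\[
\exp(-uY)\exp(x)=\exp\bigl(x-ua(x)+O(u^2)\bigr)\exp\bigl(-ub(x)+O(u^2)\bigr),
\]
with the two exponents in $\f c$ and $\f r$ respectively. The maps $a$ and $b$ are smooth, and $a(0)+b(0)=Y$. Differentiating at $u=0$ gives
\[
(Yf_j)(\exp x)=t_j\,\xi\bigl(a(x)+b(x)\bigr)f_j(\exp x)+o(t_j),
\]
uniformly in $x$. Since $|a(x)+b(x)-Y|=O(\epsilon)$, we conclude that
\[
\limsup_j\ t_j^{-1}\delta(\Ind_R^{G_\R}\tau_j,t_j\xi)=O(\epsilon).
\]
Now let $\epsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:moment}
For any $t_j\to+\infty$ and $\xi\in\I\f g_\R^*$, the following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $\xi\in\mathcal M$;
\item the constant sequence $L^2(X_0)$ is localized at $\xi$;
\item some sequence in $\supp L^2(X_0)$ is localized at $\xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $R=H_0$ and $\tau$ trivial. Then $\delta({}^g\tau,\xi)$ is the distance from $\xi$ to $g\cdot\I\f h_\R^\perp$. So Lemma~\ref{lem:induction} (i) gives $\delta(L^2(X_0),t\xi)\ge t\op{dist}(\xi,\mathcal M)$, and (b) implies (a). By Lemma~\ref{lem:induction} (ii), the closed $G_\R$-stable set defined by (b) contains $\I\f h_\R^\perp$, and so it contains $\mathcal M$. The equivalence of (b) and (c) follows from \eqref{eq:inf}.
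\end{proof}

Localization determines the infinitesimal character to first order.

\begin{lemma}\label{lem:infchar}
Suppose that $\f r$ is reductive, that $\pi_j$ has infinitesimal character $\Lambda_j$, and that $(\pi_j)$ is localized at $\xi$, with $\xi|_{\f r}$ semisimple. Then $\Lambda_j/t_j$ is bounded, and each of its limit points is conjugate to $\xi|_{\f r}$ under the adjoint group of $\f r\otimes\C$.
\end{lemma}

\begin{proof}
Choose smooth unit vectors $v_j$ with $\pi_j(x)v_j=t_j\xi(x)v_j+o(t_j)$ for $x\in\f r$, and put $\phi_j(x)=\langle\pi_j(\exp(x/t_j))v_j,v_j\rangle$. By unitarity,
\[
|\phi_j(x)-e^{\xi(x)}|\le t_j^{-1}\|\pi_j(x)v_j-t_j\xi(x)v_j\|,
\]
so $\phi_j\to e^\xi$ locally uniformly.

Let $p$ be an invariant polynomial on $(\f r\otimes\C)^*$, homogeneous of degree $k$. Let $z$ be the central element of the enveloping algebra that acts by $p(\Lambda)$ at infinitesimal character $\Lambda$. In exponential coordinates, $z$ is an operator $\sum_{|I|\le k}c_I(x)\partial^I$ whose principal symbol at $0$ is $p$. Hence
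\[
\sum_{|I|\le k}t_j^{|I|-k}c_I(x/t_j)\,\partial^I\phi_j=p(\Lambda_j/t_j)\,\phi_j.
\]
The left side converges to $p(\xi)e^\xi$ as a distribution. Pairing with a test function not orthogonal to $e^\xi$ gives $p(\Lambda_j/t_j)\to p(\xi)$. The lemma follows, since the basic invariants define a proper map on the dual of a Cartan subalgebra and separate semisimple orbits.
\end{proof}

\section{Approximate eigenvectors, part 2}\label{sec:loc2}

Lemma~\ref{lem:infchar} sees only complex orbits. We now show that, for the representations \eqref{eq:quant}, localization detects the real orbit.

\begin{proposition}\label{prop:orbit}
Let $\lambda_j\in\I Z(\f l_\R)^*_\gr$, and suppose that $\lambda_j/t_j\to\eta\in\I Z(\f l_\R)^*_\reg$. Put $\pi_j=\pi(\f l_\R,\Gamma_{\lambda_j})$ for any choice of $\Gamma_{\lambda_j}$.
\begin{enumerate}[{\rm (i)}]
\item $(\pi_j)$ is localized at $\eta$.
\item If $(\pi_j)$ is localized at a semisimple element $\xi$, then $\xi\in G_\R\cdot\eta$.
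\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\f l_\R$ is $\theta$-stable. There are only finitely many possibilities for the data $M_\R$, $P_\R$, $\f q$ attached to $\lambda_j$. Splitting the sequence, we may assume that they do not depend on $j$. Then $\pi_j=\Ind\tau_j$, where $\tau_j=\mathcal R^s_{\f q}(V_j)$ is regarded as a representation of $P_\R$ trivial on $N_\R$. Put $\f a_\R=Z(\f m_\R)\cap\f s_\R$. This algebra acts on $\tau_j$ by $(\lambda_j)_n\in\I\f a_\R^*$, and in the limit $\eta_n\in\I\f a_\R^*$. Since $\f g(\eta)=\f l$, we have $\pr{\lambda_j}\to+\infty$ for $\alpha\in\Delta(\f u)$. So Fact~\ref{fact:induction} (d) applies for large $j$, with a weight $\gamma_j=(\lambda_j)_c+O(1)$.

(i) Let $v_j\in\tau_j$ be a unit highest weight vector of weight $\gamma_j$ for $(K_M)_e$. Take an orthonormal basis $\{Y_i\}$ of $\f m_\R\cap\f k_\R$ extending one of $\f t_\R$, and an orthonormal basis $\{Y'_i\}$ of $\f m_\R\cap\f s_\R$ extending one of $\f a_\R$. The Casimir eigenvalues for $\f m\cap\f k$ and for $\f m$ give
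\begin{align*}
\sum_i\|Y_iv_j\|^2&=|(\lambda_j)_c|^2+O(t_j),\\
\sum_i\|Y_iv_j\|^2-\sum_i\|Y'_iv_j\|^2&=|(\lambda_j)_c|^2-|(\lambda_j)_n|^2+O(1).
\end{align*}
Hence $\sum_i\|Y_iv_j\|^2+\sum_i\|Y'_iv_j\|^2=|\lambda_j|^2+O(t_j)$. The subalgebra $\f t_\R\oplus\f a_\R$ acts on $v_j$ by the weight $\lambda_j+O(1)$, so its basis vectors already contribute $|\lambda_j|^2+O(t_j)$. Each remaining basis vector therefore sends $v_j$ to a vector of norm $O(t_j^{1/2})$, and $\lambda_j$ vanishes on it. On $\f n_\R$, both $\tau_j$ and $\lambda_j$ vanish. Thus $\delta(\tau_j,\lambda_j)=O(t_j^{1/2})$ for the group $P_\R$, and $(\tau_j)$ is localized at $\eta$. Apply Lemma~\ref{lem:induction} (ii).

(ii) We freely pass to subsequences and replace $\xi$ by $G_\R$-conjugates. By Lemma~\ref{lem:induction} (i) and $G_\R=K_\R P_\R$, there are $k_j\in K_\R$ with $\delta(\tau_j,t_jk_j^{-1}\cdot\xi)=o(t_j)$. As $K_\R$ is compact, we may assume that $(\tau_j)$ is localized at $\xi$. Then $\xi$ vanishes on $\f n_\R$, that is, $\xi\in\f m\oplus\f n$ under $\f g^*\simeq\f g$. The $\f m$-component of $\xi$ is a limit of $\exp(\f a_\R)$-conjugates of $\xi$, so it lies in the closed orbit $G_\R\cdot\xi$. It has the same restriction to $\f p_\R$ as $\xi$. We may therefore assume that $\xi\in\I\f m_\R^*$.

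By Lemma~\ref{lem:infchar} for $M_\R$, the elements $\xi$ and $\eta$ are conjugate under the complex group $M$. Since $\eta_n$ is central in $\f m$, the element $\xi-\eta_n$ is $M$-conjugate to $\eta_c$. So the corresponding element of $\f m_\R$ generates a relatively compact one-parameter group, and it is $M_\R$-conjugate into $\f m_\R\cap\f k_\R$. We may thus assume that $\xi_n=\eta_n$. Invariance of $B$ then gives $|\xi_c|=|\eta_c|$.

It remains to compare $\xi_c$ with $\eta_c$. Restrict $\tau_j$ to $(K_M)_e$. By \eqref{eq:inf}, some sequence of irreducible constituents is localized at $\xi$. After conjugating $\xi$ by an element of $K_M$, we may assume by Fact~\ref{fact:induction} (d) that their highest weights $\gamma'_j$ exceed $\gamma_j$ by sums of weights of $\f u\cap\f s$. By Lemma~\ref{lem:infchar} for $(K_M)_e$, we may assume that $\gamma'_j/t_j$ converges to some $\gamma'\in K_M\cdot\xi_c$. The weights of $\f u$ pair nonnegatively with $\eta_c$, and $\gamma_j/t_j\to\eta_c$. Hence
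\[
B(\gamma',\eta_c)\ge|\eta_c|^2,\qquad|\gamma'|=|\xi_c|=|\eta_c|.
\]
This forces $\gamma'=\eta_c$. Since $K_M$ fixes $\eta_n$, we obtain $\xi\in K_M\cdot\eta$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

We first combine the algebraic and analytic parts.

\begin{proposition}\label{prop:sequence}
Let $\f l\sim\f l_X$ and $\xi\in\I Z(\f l_\R)^*_\reg$. Suppose that a sequence $\pi_j\in\supp L^2(X_0)$ is localized at $\xi$. Then, along a subsequence, $\pi_j\simeq\pi(\f l_\R,\Gamma_{\lambda_j})$ with $\lambda_j\in\I Z(\f l_\R)^*_\gr\cap G\cdot\f a_X^*$ and $\lambda_j/t_j\to\xi$.
\end{proposition}

\begin{proof}
Let $\Lambda_j$ be the infinitesimal character of $\pi_j$. By Lemma~\ref{lem:infchar}, we may assume that $\Lambda_j/t_j$ converges to a $G$-conjugate of $\xi$. This limit vanishes on exactly $\#\Delta(\f l_X)$ coroots, so Theorem~\ref{thm:generic} (ii) applies for large $j$. Passing to a subsequence, we get $\pi_j\simeq\pi(\f l'_\R,\Gamma_{\lambda'_j})$ with one fixed $\f l'\sim\f l_X$ and with $\lambda'_j\in\I Z(\f l'_\R)^*_\gr\cap G\cdot\f a_X^*$.

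By Lemma~\ref{lem:infchar} again, we may assume that $\lambda'_j/t_j\to\eta\in G\cdot\xi$. Then $\f g(\eta)\supset\f l'$, with equality by dimension. Proposition~\ref{prop:orbit} (ii) gives $g\in G_\R$ with $g\cdot\eta=\xi$. This element carries $\f l'_\R$ to $\f l_\R$, and we take $\lambda_j=g\cdot\lambda'_j$.
\end{proof}

The remaining ingredients are geometric. Put $r=\dim_\C\f a_X^*$, and recall the set $\Omega$ from Theorem~\ref{thm:main2}. Each $\xi\in\Omega$ lies in $\I Z(\f l_\R)^*_\reg$ for $\f l_\R=\f g_\R(\xi)$, and $\f l\sim\f l_X$.

\begin{lemma}\label{lem:geometry}
Let $\f l_\R\subset\f g_\R$ satisfy $\f l\sim\f l_X$.
\begin{enumerate}[{\rm (i)}]
\item If $U$ is open in $\I Z(\f l_\R)^*_\reg$, then $G_\R\cdot U$ is open in $\Omega$.
\item $\Omega$ contains a dense open subset $U_0$ of $\I\f h_\R^\perp$.
\item The set $E=\I Z(\f l_\R)^*\cap G\cdot\f a_X^*$ is a finite union of real subspaces of dimension at most $r$, and it contains $\I Z(\f l_\R)^*\cap\mathcal M$.
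\item If $A\subset E$ is semialgebraic and $G_\R\cdot A$ contains a nonempty open subset of $\I\f h_\R^\perp$, then $\dim A=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi\in U$. The action map $G_\R\times\I\f l_\R^*\to\I\f g_\R^*$ is a submersion at $(e,\xi)$. So each point near $\xi$ is $G_\R$-conjugate to some $\zeta\in\I\f l_\R^*$ near $\xi$. For such $\zeta$, the operator $\op{ad}\zeta$ is invertible on $\f g/\f l$, and hence $\f g(\zeta)\subset\f l$. If $\zeta\in\Omega$, then equality holds by dimension, so $\zeta\in U$.

(ii) By \eqref{eq:knop}, the constructible set $G\cdot(\f a_X^*\cap Z(\f l_X)^*_\reg)$ contains a $G$-stable dense Zariski open subset of $\overline{G\cdot\f h^\perp}$. This subset meets $\f h^\perp$, so it meets the real form $\I\f h_\R^\perp$ in a dense open set.

(iii) Take a Cartan subalgebra $\f j\subset\f l$, and conjugate $\f a_X^*$ into $\f j^*$. Let $\varpi\colon\f g^*\to\f j^*/W$ be the Chevalley map. By \eqref{eq:knop}, the closed subvariety $\varpi(\f a_X^*)$ contains $\varpi(\mathcal M)$ and is the Zariski closure of $\varpi(\f h^\perp)$. Hence $\mathcal M\cap\f j^*\subset W\cdot\f a_X^*=(G\cdot\f a_X^*)\cap\f j^*$. Now intersect with the totally real subspace $\I Z(\f l_\R)^*$.

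(iv) A nonempty open subset of $\I\f h_\R^\perp$ is Zariski dense in $\f h^\perp$. So $\varpi(A)$ is Zariski dense in $\varpi(\f a_X^*)$, which has dimension $r$. The Zariski closure of $A$ in $Z(\f l)^*$ has complex dimension $\dim A$. Thus $\dim A\ge r$, and (iii) gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All three sets contain $0$, so let $0\ne\xi\in\I Z(\f l_\R)^*_\reg$. If $\xi\in\AC(S)$, then Proposition~\ref{prop:orbit} (i) provides a sequence in $\supp L^2(X_0)$ localized at $\xi$. So $\xi\in\mathcal M$ by Corollary~\ref{cor:moment}. If $\xi\in\mathcal M$, then Corollary~\ref{cor:moment} provides such a sequence, and Proposition~\ref{prop:sequence} gives $\xi\in\AC(S\cap G\cdot\f a_X^*)\subset\AC(S)$. Hence the three intersections are equal.

Suppose that the semialgebraic set $A=\mathcal M\cap\I Z(\f l_\R)^*_\reg$ is nonempty. By Lemma~\ref{lem:geometry} (i) and (ii), $G_\R\cdot\I Z(\f l_\R)^*_\reg$ is open in $\Omega$, and $G_\R\cdot U_0\subset\Omega$ is dense in $\mathcal M$. So the former set meets $U_0$ in a nonempty open set, which lies in $G_\R\cdot A$. Parts (iii) and (iv) of the lemma give $\dim A=r$. Finally, $A$ is nonempty when $\f l_\R=\f g_\R(\xi)$ with $\xi\in U_0$.
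\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $\xi\in\Omega$ and $\f l_\R=\f g_\R(\xi)$. By Lemma~\ref{lem:geometry} (i), a sequence in the cone $\Omega$ that converges to $\xi$ is, for large indices, termwise $G_\R$-conjugate to a sequence in $\I Z(\f l_\R)^*_\reg$ that converges to $\xi$. So for any $G_\R$-stable $T\subset\Omega$,
\[
\xi\in\AC(T)\iff\xi\in\AC\bigl(T\cap\I Z(\f l_\R)^*_\reg\bigr).
\]
Take $T=\widetilde S$ and $T=\widetilde S\cap G\cdot\f a_X^*$, and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
By hypothesis, some nonempty open subset of $\I\f h_\R^\perp$ consists of elliptic elements. By Lemma~\ref{lem:geometry} (i) and (ii), we may shrink it to lie in $G_\R\cdot\I Z(\f l_\R)^*_\reg$ for one $\theta$-stable $\f l_\R$ with $\f l\sim\f l_X$. The elliptic elements of $\I Z(\f l_\R)^*$ form the subspace $E_c=\{\lambda\mid\lambda_n=0\}$. By Lemma~\ref{lem:geometry} (iv), the set $A=\mathcal M\cap\I Z(\f l_\R)^*_\reg\cap E_c$ has dimension $r$. Here $r>0$, by \eqref{eq:knop} and $\f h\ne\f g$.

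Among the subspaces that make up $E$, those not contained in $E_c$ meet $E_c$ in dimension less than $r$. Choose $0\ne\xi\in A$ outside all of them. Then every point of $E$ near $\xi$ lies in $E_c$.

Take $t_j=j$. By \eqref{eq:inf}, the set
\[
\mathcal S_j=\{\pi\in\supp L^2(X_0)\mid\delta(\pi,j\xi)<\delta(L^2(X_0),j\xi)+1\}
\]
has positive measure. By Corollary~\ref{cor:moment}, every sequence $\pi_j\in\mathcal S_j$ is localized at $\xi$. For large $j$, all members of $\mathcal S_j$ therefore have the form $\pi(\f l_\R,\Gamma_\lambda)$ with $\lambda\in E_c$, because a sequence of exceptions would contradict Proposition~\ref{prop:sequence}. There are only countably many such representations, since the character $V$ in \eqref{eq:quant} is then determined by its restriction to $L_\R\cap K_\R$. So $\mathcal S_j$ contains an atom $\pi_j$ of $m$, that is, an irreducible subrepresentation of $L^2(X_0)$. As $\xi\ne0$, Lemma~\ref{lem:infchar} shows that the infinitesimal characters of the $\pi_j$ are unbounded. Hence infinitely many of them are inequivalent.
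\end{proof}

\begin{thebibliography}{HHO16}

\bibitem[Duf77]{Duf77} M. Duflo, \emph{Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math. \textbf{105} (1977), 107--120.

\bibitem[Har18]{Har18} B. Harris, \emph{Wave front sets of reductive Lie group representations II}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5931--5962.

\bibitem[HHO16]{HHO16} B. Harris, H. He, and G. \'Olafsson, \emph{Wave front sets of reductive Lie group representations}, Duke Math. J. \textbf{165} (2016), 793--846.

\bibitem[HO20]{HO20} B. Harris and Y. Oshima, \emph{Irreducible characters and semisimple coadjoint orbits}, J. Lie Theory \textbf{30} (2020), 715--765; arXiv:1710.10190.

\bibitem[HO24]{HO24} B. Harris and Y. Oshima, \emph{On the asymptotic support of Plancherel measures for homogeneous spaces}, Duke Math. J. \textbf{173} (2024), 2729--2807; arXiv:2201.11293.

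\bibitem[HW17]{HW17} B. Harris and T. Weich, \emph{Wave front sets of reductive Lie group representations III}, Adv. Math. \textbf{313} (2017), 176--236.

\bibitem[How81]{How81} R. Howe, \emph{Wave front sets of representations of Lie groups}, Automorphic forms, representation theory and arithmetic (Bombay, 1979), Tata Inst. Fund. Res., 1981, 117--140.

\bibitem[KV79]{KV79} M. Kashiwara and M. Vergne, \emph{$K$-types and singular spectrum}, Noncommutative harmonic analysis, Lecture Notes in Math. 728, Springer, 1979, 177--200.

\bibitem[Kir62]{Kir62} A. A. Kirillov, \emph{Unitary representations of nilpotent Lie groups}, Uspekhi Mat. Nauk \textbf{17} (1962), no. 4, 57--110.

\bibitem[Kna86]{Kna86} A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem[KV95]{KV95} A. W. Knapp and D. A. Vogan, \emph{Cohomological induction and unitary representations}, Princeton University Press, 1995.

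\bibitem[Kno94]{Kno94} F. Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[NV21]{NV21} P. D. Nelson and A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. \textbf{226} (2021), 1--209.

\bibitem[Sal99]{Sal99} S. A. Salamanca-Riba, \emph{On the unitary dual of real reductive Lie groups and the $A_{\f q}(\lambda)$ modules: the strongly regular case}, Duke Math. J. \textbf{96} (1999), 521--546.

\bibitem[SRV98]{SRV98} S. A. Salamanca-Riba and D. A. Vogan, \emph{On the classification of unitary representations of reductive Lie groups}, Ann. of Math. \textbf{148} (1998), 1067--1133.

\bibitem[SV98]{SV98} W. Schmid and K. Vilonen, \emph{Two geometric character formulas for reductive Lie groups}, J. Amer. Math. Soc. \textbf{11} (1998), 799--867.

\bibitem[Vog81]{Vog81} D. A. Vogan, \emph{Representations of real reductive Lie groups}, Progress in Mathematics 15, Birkh\"auser, 1981.

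\bibitem[Vog84]{Vog84} D. A. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. \textbf{120} (1984), 141--187.

\bibitem[Vog00]{Vog00} D. A. Vogan, \emph{The method of coadjoint orbits for real reductive groups}, Representation theory of Lie groups (Park City, 1998), IAS/Park City Math. Ser., Amer. Math. Soc., 2000, 179--238.

\end{thebibliography}

\end{document}
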